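\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\LARGE\bfseries Group completion and \'etale extensions\\[2mm] of algebras over $\infty$-operads}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
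\end{center}

\begin{abstract}
We determine which $\infty$-operads with a homotopy commutative product allow elements of their algebras to be inverted. For a one-coloured such operad $O$ we prove that three statements are equivalent: the group completion theorem for $O$-algebras in spaces (at any set of path components), the existence of Zariski localizations of $O$-algebras in spectra, and the \'etale rigidity theorem. They hold exactly when the homology of $O$ satisfies a nilpotence condition, whose rational part says that \emph{every homology operation is a differential operator}. No $A_\infty$-structure is assumed. The condition holds whenever the Betti numbers of $O(n)$ grow more slowly than $2^n$. It fails for the Deligne--Mumford operad, and for every $\infty$-operad built from cells of bounded dimension or bounded arity. Thus no finite amount of coherence for a commutative product is stable under localization.
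\end{abstract}

\tableofcontents

\section*{Introduction}

Boardman and Vogt \cite{BV} and May \cite{May} introduced operads in order to recognize iterated loop spaces, and much of the later interest in $\infty$-operads comes from the wish to do algebraic geometry with ring spectra. The general theory of algebras over $\infty$-operads is by now well developed. Lurie's account is \cite{HA}. In the dendroidal setting, Heuts \cite{Heuts} identifies algebras in spaces and in $\infty$-categories with left fibrations and coCartesian fibrations, and this leads to an infinite loop space machine \cite{Heuts2}\cite{BN}. However, both of the motivating applications depend on a step which the general theory does not provide: one has to invert elements of an algebra, and one has to know what comes out.

For the operads $E_d$ with $2\leq d\leq\infty$ this is the content of two theorems. The \emph{group completion theorem} \cite{BP}\cite{May2}\cite{MS}\cite{Quillen} says that an $E_d$-space $X$ has a group completion, again an $E_d$-space, with homology $H_*(X)[\pi_0X^{-1}]$. Lurie's \emph{\'etale rigidity theorem} \cite[7.5.0.6]{HA} says that if $R$ is an $E_d$-ring, then every \'etale $\pi_0R$-algebra, for instance every $\pi_0R[a^{-1}]$, lifts uniquely to an \'etale $E_d$-ring under $R$. It supplies the structure sheaves of spectral algebraic geometry (see also \cite{Francis}). Over a general operad one can still invert an element by attaching cells, but there is no bar construction or tensor product of modules with which to compute the result. The aim of this paper is to find the operads for which the two theorems hold.

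The answer is suggested by the quotient rule. An operation on a commutative ring extends over localizations, and over all \'etale extensions, as soon as it is a differential operator in Grothendieck's sense \cite[\S 16]{EGA}, meaning that its iterated commutators with multiplications eventually vanish. Here is a homotopical version of this condition. Let $O$ be an $\infty$-operad with one colour. We call $O$ \emph{homotopy commutative} if it is equipped with a map $\mathrm{Comm}\to\pi_0O$ from the unital commutative operad, and \emph{connected} if this map is an isomorphism. The space
\[
O_y(n):=\coprod_{m\geq 0}O(n+m)_{h\Sigma_m}
\]
parametrizes operations $\theta(x_1,\ldots,x_n)$ which may use a fixed element $y$ any number of times. It has two self-maps
\[
s_0\theta=y\cdot\theta(x_1,\ldots,x_n),\qquad s_1\theta=\theta(y\cdot x_1,x_2,\ldots,x_n).
\]
We say that $O$ is \emph{differential} if, for all $n\geq1$, every class in $H_*(O_y(n);\ZZ)$ is annihilated by a power of $s_1-s_0$.

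We refer to $O$-algebras in spaces and in spectra as \emph{$O$-spaces} and \emph{$O$-rings}. For $S\subseteq\pi_0X$ we write $L_SX$ for the initial $O$-space under $X$ in which $S$ becomes invertible, and $X^{\gp}=L_{\pi_0X}X$. A map of $O$-rings $R\to R'$ is \emph{\'etale} if $\pi_0R\to\pi_0R'$ is \'etale and $\pi_0R'\otimes_{\pi_0R}\pi_*R\to\pi_*R'$ is an isomorphism. Our main result is the following.

\begin{theorem}\label{thm:main}
For a homotopy commutative $\infty$-operad $O$ the following are equivalent:
\begin{itemize}
\item[(1)] $O$ is differential.
\item[(2)] For every $O$-space $X$ and every $S\subseteq\pi_0X$, the map $H_*(X)[S^{-1}]\to H_*(L_SX)$ is an isomorphism.
\item[(3)] For every $O$-ring $R$ and every $a\in\pi_0R$, there exists a map of $O$-rings $R\to R'$ inducing an isomorphism $\pi_*R[a^{-1}]\cong\pi_*R'$.
\item[(4)] For every $O$-ring $R$, the functor $\pi_0$ is an equivalence from the $\infty$-category of \'etale $O$-rings under $R$ to the category of \'etale $\pi_0R$-algebras.
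\end{itemize}
If $O$ is connected, these are also equivalent to each of the following:
\begin{itemize}
\item[(5)] There is an endofunctor $\Gamma$ of the $\infty$-category of $O$-spaces and a natural map $X\to\Gamma X$ such that $\Gamma X$ is grouplike and $H_*(X)[\pi_0X^{-1}]\cong H_*(\Gamma X)$.
\item[(6)] For every $k$, the group completion $(\NN^k)^{\gp}$ of the discrete $O$-space $\NN^k$ is discrete.
\end{itemize}
\end{theorem}

Condition (3) asks for neither uniqueness nor naturality, and (6) concerns only ordinary commutative monoids. Each nevertheless forces the full rigidity statement (4). The next two results show where the dividing line runs.

\begin{theorem}\label{thm:growth}
A homotopy commutative $\infty$-operad $O$ is differential if, for every $q$ and every prime field $\FF$,
\[
\liminf_{n\to\infty}\ 2^{-n}\dim H_q(O(n);\FF)=0.
\]
\end{theorem}

This covers the operads $E_d$, and also operads which receive no map from $E_1$ (Example \ref{ex:nonassoc}). On the other hand, the Deligne--Mumford operad, whose second Betti number is asymptotic to $2^n$, is not differential (Example \ref{ex:DM}).

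\begin{theorem}\label{thm:finite}
A differential $\infty$-operad is never a retract of an $\infty$-operad built from cells of bounded dimension, or from cells of bounded arity.
\end{theorem}

So given any finite list of operations and higher homotopies which includes a homotopy commutative, associative and unital product, there is a ring spectrum $R$ carrying this structure and an element $a$ such that the structure does not extend along $R\to R[a^{-1}]$.

As far as we know, all earlier forms of the group completion theorem assume an $A_\infty$-multiplication. This includes the treatments by localization and cell attachment in \cite{Stelzer} and \cite{GKRW}, and the theory of operads with homological stability \cite{BBPTY}. Kong, May and Zou \cite{KMZ} make a group completion functor one of their axioms. Recent extensions of \'etale rigidity \cite{Li}\cite{Ramzi} enlarge the class of ring extensions, but keep to the operads $E_d$. General theorems on Bousfield localization of algebras, such as \cite{CGMV}, concern localizations of the ambient category, whereas ours depend on an element of the algebra. A relative of our finite order condition is the polynomiality under which functors act on $K$-theory \cite{BGMN}.

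Our proof of rigidity uses no obstruction theory. We first show that algebras over a differential operad can be \emph{completed} at an element. We then borrow the idea behind Grothendieck's linearization of differential operators \cite{Crystals}: after completing along the diagonal, an \'etale map acquires a section. The group completion theorem comes out as a special case.

The paper is organized as follows:
\begin{itemize}
\item Section 1 compares differential operads with differential operators and proves Theorem \ref{thm:growth}.
\item Section 2 constructs completions.
\item Section 3 uses them to compute the homotopy groups of \'etale extensions.
\item Section 4 establishes the converse statements and finishes the proof of Theorem \ref{thm:main}.
\item Section 5 gives examples, proves Theorem \ref{thm:finite}, and treats structure sheaves and Morava $E$-theory.
\end{itemize}

\section*{Preliminaries}

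All $\infty$-operads have one colour. We present them by simplicial operads with free symmetric group actions, which loses nothing \cite{CHH}\cite{CM}. Algebras, limits and colimits are meant in the $\infty$-categorical sense. Homology has integer coefficients unless indicated otherwise. For a presentably symmetric monoidal $\infty$-category $\cC$ we use the following facts \cite[\S\S 3.1.3, 3.2.2, 3.2.3, 7.3.2]{HA}.
\begin{itemize}
\item $\Alg_O(\cC)$ is presentable. The forgetful functor to $\cC$ is conservative and preserves limits and sifted colimits. Its left adjoint is
\[
F(V)=\coprod_{n\geq0}(O(n)\otimes V^{\otimes n})_{h\Sigma_n},
\]
with monad structure induced by composition in $O$. In particular every algebra is a geometric realization of free algebras.
\item An adjunction whose left adjoint is symmetric monoidal lifts to an adjunction on $O$-algebras, and both lifts commute with the forgetful functors.
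\end{itemize}
Every $E_\infty$-algebra is regarded as an $O$-algebra by restriction.

From now on $O$ is homotopy commutative, and $\mu\in O(2)$ is a vertex representing the product. For $R\in\Alg_O(\cC)$ the set $[\mathbf 1,R]$ is a commutative monoid. The homotopy groups of an $O$-ring form a graded commutative ring. If $O$ is connected, then discrete $O$-spaces and $O$-rings are just commutative monoids and commutative rings.

The spaces $O_y(n)=\coprod_m O(n+m)/\Sigma_m$ form the operad obtained from $O$ by freely adjoining a constant $y$. Its free algebra functor is $F_y(V)=F(\mathbf 1\amalg V)$. By monadicity, an $O_y$-algebra is an $O$-algebra $R$ together with an element $a\colon\mathbf 1\to R$. The unary operation $s=\mu(y,-)$ acts on $R$ as multiplication by $a$. Composing with $s$ at the output and at the $i$th input gives strictly commuting self-maps $s_0,s_1,\ldots,s_n$ of $O_y(n)$.

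Given $a\in[\mathbf 1,R]$, consider the endomorphism of $R\amalg F(\mathbf 1)$ under $R$ which multiplies the free generator by $a$. An algebra $T$ under $R$ is local for this map exactly when $a$ is invertible in $[\mathbf 1,T]$. Hence there is an initial such algebra $L_aR$, and $\Map(L_aR,T)$ is the union of those components of $\Map(R,T)$ on which $a$ becomes invertible. Two consequences of this description will be used. First, $L_a$ commutes with symmetric monoidal left adjoints, such as $\Sigma^\infty_+$. Second, the resulting endofunctor $L$ of $\Alg_{O_y}(\cC)$ is the coproduct with a fixed object, namely $L$ of the initial algebra, so it preserves sifted colimits.

For a set $S$ of elements, $L_S$ is the filtered colimit of the $L_a$, where $a$ runs over the products of the finite subsets of $S$. If $O$ is connected, then mapping into discrete $O$-spaces shows that $\pi_0L_SX=\pi_0X[S^{-1}]$. In that case $X^{\gp}$ is the initial grouplike $O$-space under $X$.

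We also need some commutative algebra \cite[Tags 091N, 0G3H, 09XI]{Stacks}. A module $M$ is \emph{derived $a$-complete} if $\lim$ and $\lim^1$ vanish on the tower $\cdots\xrightarrow{a}M\xrightarrow{a}M$. Such modules are closed under limits and cokernels. If $M$ is derived $a$-complete and $a$ is injective on $M$, then $M=\lim M/a^k$. If a ring is derived complete with respect to each of finitely many generators of an ideal $I$, then it is henselian along $I$. This implies that $I$ lies in the Jacobson radical, and that idempotents and homomorphisms out of \'etale algebras lift uniquely from the quotient by $I$.

\section{Differential $\infty$-operads}

We call an endomorphism of a group \emph{locally nilpotent} if every element is annihilated by a power of it. The coefficients in the definition of a differential operad can be varied.

\begin{lemma}\label{lem:coeff}
For $n\geq1$ the following are equivalent: $s_1-s_0$ is locally nilpotent on $H_*(O_y(n))$; it is locally nilpotent on $H_*(O_y(n);\FF)$ for all prime fields $\FF$; it is locally nilpotent on $\pi_*\Sigma^\infty_+O_y(n)$.
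\end{lemma}
\begin{proof}
The telescope of $s_1-s_0$ on $\Sigma^\infty_+O_y(n)$ is a connective spectrum, and each condition says that it is zero.
\end{proof}

\subsection{Differential operators}

Let $\FF$ be a field. The graded operad $H_*(O;\FF)$ contains a commutative, associative and unital product. For $\theta\in H_q(O(n);\FF)$ with $n\geq1$, define $\delta\theta\in H_q(O(n+1);\FF)$ by
\[
(\delta\theta)(x_1,\ldots,x_n,y)=\theta(yx_1,x_2,\ldots,x_n)-y\,\theta(x_1,\ldots,x_n).
\]
Writing $y_S=\prod_{j\in S}y_j$, we have
\begin{equation}\label{eq:delta}
\delta^N\theta=\sum_{S\subseteq\{1,\ldots,N\}}(-1)^{N-|S|}\,y_{S^c}\,\theta(y_Sx_1,x_2,\ldots,x_n).
\end{equation}
This class is symmetric in $y_1,\ldots,y_N$, and it vanishes if the unit is substituted for any $y_j$. Its image in $H_q(O_y(n);\FF)$ is $(s_1-s_0)^N\theta$.

\begin{definition}
We say that $H_*(O;\FF)$ \emph{consists of differential operators} if every class of positive arity is annihilated by a power of $\delta$.
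\end{definition}

By symmetry this means that every class is a differential operator in each of its variables.

\begin{proposition}\label{prop:operators}
If $H_*(O;\FF)$ consists of differential operators for every prime field $\FF$, then $O$ is differential. If $O$ is differential, then $H_*(O;\QQ)$ consists of differential operators.
\end{proposition}
\begin{proof}
Fix $n\geq1$ and $m\geq0$. Using $\mu$, the formula for $\delta$ defines a sequence of $\Sigma_m$-equivariant chain maps
\[
C_*(O(n+m);\FF)\to C_*(O(n+m+1);\FF)\to C_*(O(n+m+2);\FF)\to\cdots.
\]
Under the first hypothesis its colimit is acyclic, and hence so are the homotopy orbits of the colimit. So any class $u\in H_*(O(n+m)/\Sigma_m;\FF)$ maps to zero in $H_*(O(n+m+N)/\Sigma_m;\FF)$ for some $N$. Its further image in $H_*(O(n+m+N)/\Sigma_{m+N};\FF)$ is $(s_1-s_0)^Nu$. Now apply Lemma \ref{lem:coeff}.

Conversely, if $O$ is differential and $\theta$ is a rational class, then for large $N$ the class $\delta^N\theta$ maps to zero in the $\Sigma_N$-coinvariants. It is also $\Sigma_N$-invariant, so it vanishes.
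\end{proof}

\subsection{Growth}

Theorem \ref{thm:growth} follows from Proposition \ref{prop:operators} and the following count of cross-effects.

\begin{proposition}
Let $\theta\in H_q(O(n);\FF)$ and suppose that $\delta^N\theta\neq0$ for all $N$. Then $\dim H_q(O(n+m);\FF)\geq2^m$ for all $m$.
\end{proposition}
\begin{proof}
For $S\subseteq\{1,\ldots,m\}$ put $\theta_S=y_{S^c}\cdot(\delta^{|S|}\theta)(x_1,\ldots,x_n,(y_j)_{j\in S})$. Suppose that $\sum\lambda_S\theta_S=0$ is a nontrivial relation, and choose $S$ minimal with $\lambda_S\neq0$. Substituting the unit for all $y_j$ with $j\notin S$ annihilates every $\theta_{S'}$ with $S'\not\subseteq S$. What remains is $\lambda_S\delta^{|S|}\theta=0$, a contradiction.
\end{proof}

\section{Completion}

In this section $O$ is differential, $K$ is an $E_\infty$-ring, and an \emph{algebra} is an $O$-algebra in $K$-modules.

\subsection{Completion at an element}

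Let $C$ be an algebra and $a\in\pi_0C$, so that algebras under $C$ are $O_y$-algebras. We call an $O_y$-algebra $T$ \emph{$a$-complete} if the limit of $\cdots\xrightarrow{s}T\xrightarrow{s}T$ is zero. By the Milnor sequence, this means that each $\pi_qT$ is derived $a$-complete. We write $T/a^k$ for the cofibre of $s^k$, which is only a $K$-module. A map $T\to T'$ is an \emph{$a$-equivalence} if $s$ acts invertibly on its cofibre. Equivalently, $T/a^k\to T'/a^k$ is an equivalence for one, and hence every, $k\geq1$. The $a$-equivalences are closed under composition and sifted colimits.

\begin{proposition}\label{prop:completion}
There is an initial $a$-complete algebra $C^\wedge_a$ under $C$, and the map $C\to C^\wedge_a$ is an $a$-equivalence.
\end{proposition}

The construction is a nullification in the sense of Bousfield and Farjoun \cite{Farjoun}. For $d\in\ZZ$ let $G_d$ be the colimit, in $O_y$-algebras, of the sequence
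\[
F_y(\Sigma^dK)\to F_y(\Sigma^dK)\to\cdots
\]
in which every map applies $s$ to the generator. Then $\Map(G_d,T)=\Omega^{\infty+d}(\lim_sT)$. The base point of this space gives an augmentation $G_d\to Z$ to the initial $O_y$-algebra $Z$. We give the proof of the proposition first, and then the lemma on which it depends.

\begin{proof}[Proof of Proposition \ref{prop:completion}]
We work with $O_y$-algebras. Given $T$, let $G$ be a coproduct containing one copy of $G_d$ for each $d$ and each homotopy class of maps $G_d\to T$, and put $T^+=T\amalg_GZ$. This pushout is the realization of the bar construction $[p]\mapsto T\amalg G^{\amalg p}$. By Lemma \ref{lem:key} and passage to filtered colimits, each map $T\to T\amalg G^{\amalg p}$ is an $a$-equivalence. Hence so is $T\to T^+$. This map also induces an equivalence on spaces of maps into any $a$-complete algebra, because $G\to Z$ does.

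Starting from $C$, iterate the construction $\omega_1$ times, taking colimits at limit ordinals, and call the result $C^\wedge_a$. The map $C\to C^\wedge_a$ has the same two properties. Since $G_d$ is $\omega_1$-compact, every map $G_d\to C^\wedge_a$ factors through some stage, and so through the augmentation. Thus $\pi_d(\lim_sC^\wedge_a)=0$ for all $d$.
\end{proof}

The next lemma is the only place where the hypothesis on $O$ enters the proof of \'etale rigidity.

\begin{lemma}\label{lem:key}
For every $O_y$-algebra $T$, the map $T\to T\amalg G_d$ is an $a$-equivalence.
\end{lemma}
\begin{proof}
Both sides commute with geometric realizations in $T$, so we may take $T=F_y(V)$. Put $W=\Sigma^dK$. Then $T\amalg G_d$ is the telescope of a self-map of
\[
F_y(W\oplus V)=\bigoplus_{j,i\geq0}\bigl(O_y(j+i)\otimes W^{\otimes j}\otimes V^{\otimes i}\bigr)_{h(\Sigma_j\times\Sigma_i)},
\]
given on the $(j,i)$th summand by $s_1\cdots s_j$. The operation $s$ is given by $s_0$. The summands with $j=0$ make up $T$.

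For $j\geq1$, let $Y$ be the telescope of $s_1\cdots s_j$ on $O_y(j+i)$. It is a $\Sigma_j\times\Sigma_i$-space with an equivariant self-map $s_0$. On $H_*(Y)$ the map $s_1$ is invertible, while $s_1-s_0$ is locally nilpotent and commutes with $s_1$. Therefore $s_0$ is invertible on $H_*(Y)$, and hence on $\Sigma^\infty_+Y$. So $s$ acts invertibly on the corresponding summand $(Y\otimes W^{\otimes j}\otimes V^{\otimes i})_{h(\Sigma_j\times\Sigma_i)}$ of $T\amalg G_d$.
\end{proof}

\subsection{Idempotents and regular sequences}

We need the homotopy groups of the completion in two cases.

\begin{corollary}\label{cor:idempotent}
If $\varepsilon\in\pi_0C$ is idempotent, then $\varepsilon\pi_*C\to\pi_*L_\varepsilon C$ is an isomorphism.
\end{corollary}
\begin{proof}
Put $a=1-\varepsilon$. An algebra $T$ under $C$ is $a$-complete exactly when $\varepsilon=1$ in $\pi_0T$, so $L_\varepsilon C=C^\wedge_a$. For any $T$ under $C$ there are natural exact sequences
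\[
0\to\varepsilon\pi_qT\to\pi_q(T/a)\to\varepsilon\pi_{q-1}T\to0.
\]
The map $C\to C^\wedge_a$ is bijective on the middle terms. It is therefore both injective and surjective on $\varepsilon\pi_*$.
\end{proof}

A sequence $d_1,\ldots,d_r$ is \emph{regular} on a module $M$ if each $d_j$ is injective on $M/(d_1,\ldots,d_{j-1})$. Write $I=(d_1,\ldots,d_r)$, and call an algebra \emph{$I$-complete} if it is $d_j$-complete for all $j$.

\begin{corollary}\label{cor:regular}
Suppose that $d_1,\ldots,d_r\in\pi_0C$ is regular on $\pi_*C$. Then there is an initial $I$-complete algebra $\widehat C$ under $C$, and $\pi_*C/I\to\pi_*\widehat C/I$ is an isomorphism.
\end{corollary}
\begin{proof}
Put $M=\pi_*C$, $C_1=C^\wedge_{d_1}$ and $M_1=\pi_*C_1$. We have $\pi_*(C_1/d_1^k)=\pi_*(C/d_1^k)=M/d_1^k$. Since $M$ surjects onto this group, so does $M_1$. Thus $d_1$ is injective on $M_1$ and $M_1/d_1^k=M/d_1^k$. By completeness $M_1=\lim_kM/d_1^k$.

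Each $M/d_1^k$ is an iterated extension of copies of $M/d_1$, so $d_2,\ldots,d_r$ is regular on it. All the towers $\{M/(d_1^k,d_2,\ldots,d_j)\}_k$ consist of surjections, so the resulting short exact sequences stay exact in the limit. Hence $d_2,\ldots,d_r$ is regular on $M_1$, and we may continue.

Let $\widehat C$ be the result of completing successively at $d_1,\ldots,d_r$. No step changes the homotopy groups modulo $I$. The $j$th step replaces them by their $d_j$-adic completion, which preserves derived completeness with respect to the earlier elements. So $\widehat C$ is $I$-complete, and it is initial by Proposition \ref{prop:completion}.
\end{proof}

\section{\'Etale extensions}

Let $k$ be an $E_\infty$-ring and $R$ an $O$-algebra in $k$-modules. Let $A\to\pi_0R$ be a map of commutative rings and $B$ an \'etale $A$-algebra. One can always adjoin $B$ to $R$ in a universal way. The difficulty is to compute the result.

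\subsection{The universal extension}

Here $O$ is any homotopy commutative $\infty$-operad.

\begin{lemma}\label{lem:universal}
There is an algebra $R_B$ under $R$ and an $A$-algebra map $B\to\pi_0R_B$ such that, for every algebra $T$ under $R$, the map
\[
\Map_{R/}(R_B,T)\longrightarrow\mathrm{Hom}_A(B,\pi_0T)
\]
is an equivalence onto the set of $A$-algebra homomorphisms.
\end{lemma}
\begin{proof}
Write $B=A[z_1,\ldots,z_m]/(f_1,\ldots,f_m)$, with Jacobian determinant invertible in $B$ \cite[Tag 00U9]{Stacks}. Let $R\{z\}$ be the free algebra under $R$ on $z_1,\ldots,z_m$. Define $R_B$ as the pushout of the endomorphism $z_i\mapsto f_i(z)$ of $R\{z\}$ and the map $R\{z\}\to R$ given by $z_i\mapsto0$. Then $\Map_{R/}(R_B,T)$ is the fibre over $0$ of a map
\[
f\colon(\Omega^\infty T)^m\longrightarrow(\Omega^\infty T)^m
\]
which, up to homotopy, is built from sums, products and constants. Identify the homotopy groups of all components by translation. At a point $(u,v)$, the product induces $(\alpha,\beta)\mapsto\alpha v+u\beta$ on $\pi_q$ for $q\geq1$, since its restriction to each axis comes from a map of spectra. So $f$ acts on higher homotopy groups by its Jacobian matrix. This matrix is invertible at every solution of $f=0$ in $\pi_0T$. Hence the fibre is the discrete set of these solutions.
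\end{proof}

By this universal property, the formation of $R_B$ commutes with extension of scalars along maps of $E_\infty$-rings $k\to K$.

\subsection{Completing along the diagonal}

\begin{theorem}\label{thm:etale}
If $O$ is differential, then $B\otimes_A\pi_*R\to\pi_*R_B$ is an isomorphism.
\end{theorem}
\begin{proof}
Replacing the coefficients of the $f_i$ by indeterminates and inverting the Jacobian, we see that $B$ is a base change of an \'etale algebra over a polynomial ring. Passing to the latter changes neither side. So we may assume that $A=\ZZ[c_1,\ldots,c_r]$. By \'etale rigidity for $E_\infty$-rings \cite[7.5.0.6]{HA} there is an $E_\infty$-ring $\Sph_B$, \'etale over $\Sigma^\infty_+\NN^r$, with $\pi_0\Sph_B=B$. As $B$ is torsion free and $\pi_*\Sph_B=B\otimes_\ZZ\pi_*\Sph$, we have $\pi_*(\Sph_B\otimes Y)=B\otimes_\ZZ\pi_*Y$ for every spectrum $Y$.

Put $K=\Sph_B\otimes k$ and consider the $O$-algebras in $K$-modules
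\[
C=\Sph_B\otimes R,\qquad C'=\Sph_B\otimes R_B=C_B.
\]
Here $A$ maps to $\pi_0C$ through $\pi_0R$. There is also the map $\kappa\colon B\to\pi_0C$, $b\mapsto b\otimes1$, which need not be $A$-linear. It becomes so modulo the ideal $I$ generated by
\[
d_j=c_j\otimes1-1\otimes c_j,\qquad 1\leq j\leq r.
\]
For any $A$-module $N$ we have $A\otimes_\ZZ N=N[d_1,\ldots,d_r]$. Since $B$ is flat over $A$, the sequence $d_1,\ldots,d_r$ is regular on $B\otimes_\ZZ N$, with quotient $B\otimes_AN$. Corollary \ref{cor:regular} now gives completions with
\[
\pi_*\widehat C/I=B\otimes_A\pi_*R,\qquad \pi_*\widehat{C'}/I=B\otimes_A\pi_*R_B.
\]

Let $e\in B\otimes_AB$ be the idempotent of the diagonal, so that $e(B\otimes_AN)\cong N$ for every $B$-module $N$. Its image in $\pi_0\widehat{C'}/I$ lifts to an idempotent $\varepsilon\in\pi_0\widehat{C'}$. Put $C''=L_\varepsilon\widehat{C'}$. By Corollary \ref{cor:idempotent} this algebra is $I$-complete, and
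\[
\pi_*C''/I=e(B\otimes_A\pi_*R_B)\cong\pi_*R_B.
\]
Under these identifications, the map $\widehat C\to C''$ induces the map of the theorem modulo $I$. We claim that $\widehat C\to C''$ is an equivalence.

Let $T$ be an $I$-complete algebra under $C$. By the universal properties, $\Map_{C/}(C'',T)$ is the set of those $A$-algebra maps $\beta\colon B\to\pi_0T$ for which the corresponding map $\widehat{C'}\to T$ sends $\varepsilon$ to $1$. Since $I$ lies in the Jacobson radical of $\pi_0T$, this condition can be checked modulo $I$. There it says that $(\kappa,\beta)\colon B\otimes_AB\to\pi_0T/I$ sends $e$ to $1$, in other words that $\beta\equiv\kappa$ modulo $I$. There is exactly one such $\beta$, because $\pi_0T$ is henselian along $I$. So $C''$ is also initial among $I$-complete algebras under $C$, which proves the claim.
\end{proof}

\begin{remark}
For $A=\ZZ[c]$ and $B=\ZZ[c^{\pm1}]$, with $c$ mapping to $a$, we have $R_B=L_aR$. In this case one can take $\Sph_B=\Sigma^\infty_+\ZZ$, and $e=1$. So the proof of the group completion theorem below does not use Lurie's theorem.
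\end{remark}

\begin{corollary}\label{cor:forward}
A differential $\infty$-operad satisfies (2), (3) and (4) of Theorem \ref{thm:main}.
\end{corollary}
\begin{proof}
Take $k=\Sph$ and $A=\pi_0R$. Then $R_B$ is \'etale over $R$ with $\pi_0R_B=B$. For any \'etale $R'$ under $R$, the canonical map $R_{\pi_0R'}\to R'$ is an isomorphism on homotopy groups. So (4) follows from Lemma \ref{lem:universal}, and (3) is a special case.

For an $O$-space $X$ and $a\in\pi_0X$, the theorem identifies $\Sigma^\infty_+L_aX=L_a\Sigma^\infty_+X$ with the telescope of multiplication by $a$ on $\Sigma^\infty_+X$. Hence $H_*(L_aX)=H_*(X)[a^{-1}]$. Passing to filtered colimits gives (2).
\end{proof}

\section{The converse}

We will deduce that $O$ is differential from the following weak form of (3):
\begin{itemize}
\item[($3'$)] Condition (3) holds for all connective $O$-rings $R$.
\end{itemize}

\subsection{From localizations to nilpotence}

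\begin{proposition}\label{prop:converse}
If $O$ satisfies ($3'$), then $O$ is differential.
\end{proposition}
\begin{proof}
Fix $n\geq1$ and let $\Sph[t]=\Sigma^\infty_+\NN$. We work with $O_y$-algebras in $\NN^n$-graded $\Sph[t]$-modules. Give $x_i$ the $i$th basis vector as its weight, and give $w$ the weight of $x_1$. The elements $y$ and $t$ have weight zero. Put $a=y-t$ and let $R$ be the pushout of
\[
F_y(x_1,\ldots,x_n)\xleftarrow{\ ax_1\ }F_y(w)\xrightarrow{\ 0\ }F_y(0).
\]
Thus $R$ is connective and $ax_1=0$ in $\pi_0R$.

We compute the part of $R$ of weight $(1,\ldots,1)$ from the bar construction $[p]\mapsto F_y(x_1,\ldots,x_n,w_1,\ldots,w_p)$. Put $M=\pi_*\Sigma^\infty_+O_y(n)$. In this weight exactly one of $x_1,w_1,\ldots,w_p$ occurs, so the homotopy groups of the $p$th term form a sum of $p+1$ copies of $M[t]$. All of them are degenerate when $p\geq2$. The normalized complex is therefore
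\[
M[t]\xrightarrow{\ s_1-t\ }M[t].
\]
This map is injective with cokernel $M$. So the part of $\pi_*R$ of weight $(1,\ldots,1)$ is $M$, with $y$ acting as $s_0$ and $t$ as $s_1$. In particular $a$ acts on it as $s_0-s_1$.

Now forget the grading and the $\Sph[t]$-module structure, and use ($3'$) to choose a map $R\to R'$ which inverts $a$ on homotopy groups. It sends $x_1$ to zero. So the composite map of $O$-rings
\[
F(y,x_1,\ldots,x_n)\to R\to R'
\]
factors through the projection to $F(y,x_2,\ldots,x_n)$. It is therefore null on the summand $\Sigma^\infty_+O_y(n)$ which is linear in each $x_i$. Hence $M$ lies in the kernel of $\pi_*R\to\pi_*R[a^{-1}]$, which says that $s_0-s_1$ is locally nilpotent on $M$. We conclude by Lemma \ref{lem:coeff}.
\end{proof}

\subsection{From spaces to spectra}

For an $O_y$-algebra $R$ in a stable presentably symmetric monoidal $\infty$-category, write $R[s^{-1}]$ for the telescope of $s$. Define the \emph{defect} of $R$ by
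\[
D(R)=\mathrm{cofib}\bigl(R[s^{-1}]\to(LR)[s^{-1}]\simeq LR\bigr).
\]
The functor $D$ preserves sifted colimits and commutes with symmetric monoidal left adjoints. It takes connective $O_y$-rings to connective spectra, because $L$ commutes with the inclusion of connective spectra. If $D$ vanishes on connective $O_y$-rings, then ($3'$) holds.

\begin{lemma}\label{lem:spaces}
Condition (2) implies ($3'$).
\end{lemma}
\begin{proof}
Let $X$ be the free $O_y$-space on a finite set. By (2) the connective spectrum $D(\Sigma^\infty_+X)$ has no homology, so it vanishes. The algebras $\Sigma^\infty_+X$ generate all connective $O_y$-rings under sifted colimits.
\end{proof}

\begin{proposition}\label{prop:discrete}
If $O$ is connected, then (6) implies ($3'$).
\end{proposition}
\begin{proof}
Suppose that $D$ does not vanish on connective $O_y$-rings, and let $c$ be least such that the functor $\Phi=\pi_cD$ is nonzero on them. Then $\Phi$ preserves filtered colimits and takes geometric realizations to coequalizers.

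Let $R\to R'$ be a map of connective $O_y$-rings which is surjective on $\pi_0$. Its \v{C}ech nerve consists of connective algebras and has realization $R'$. We obtain a coequalizer
\[
\Phi(R\times_{R'}R)\rightrightarrows\Phi(R)\to\Phi(R').
\]
In particular $\Phi(R)\to\Phi(R')$ is surjective. When $R'=\pi_0R$, the diagonal $R\to R\times_{R'}R$ is itself surjective on $\pi_0$, and hence on $\Phi$, so the two parallel arrows agree. Thus $\Phi(R)=\Phi(\pi_0R)$. Since $O$ is connected, $\pi_0R$ is simply a commutative ring with a chosen element. It now suffices to show that $\Phi(A,x)=0$ for $A=\ZZ[x,z_1,\ldots,z_n]$.

Let $a\in\NN^{n+1}$ be the sum of the generators. Then $L_a\NN^{n+1}=(\NN^{n+1})^{\gp}$, which is $\ZZ^{n+1}$ by (6). So the defect of $(\Sigma^\infty_+\NN^{n+1},a)$ vanishes, and
\[
\Phi(\ZZ[u_0,\ldots,u_n],\,u_0u_1\cdots u_n)=0.
\]
Let $A_N=A/(z_1,\ldots,z_n)^N$. The assignment
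\[
u_i\mapsto1+z_i\quad(1\leq i\leq n),\qquad u_0\mapsto x\prod_{i=1}^n(1+z_i)^{-1}
\]
defines a surjection onto $A_N$ which sends $u_0u_1\cdots u_n$ to $x$. Hence $\Phi(A_N,x)=0$ for all $N$.

Finally, grade $A$ by giving $x$ weight $0$ and each $z_i$ weight $1$. On $\NN$-graded spectra, both the direct sum of all weights and the truncation to weights below $N$ are symmetric monoidal left adjoints. So $D(A,x)$ and $D(A_N,x)$ are the sums of their weight pieces, and these agree in weights below $N$. As $N$ is arbitrary, $\Phi(A,x)=0$. This contradicts the choice of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:forward}, (1) implies (2), (3) and (4). Each of these implies ($3'$), in the first case by Lemma \ref{lem:spaces}. By Proposition \ref{prop:converse}, ($3'$) implies (1).

Let $O$ be connected. Then (2) implies (5), with $\Gamma X=X^{\gp}$, and (6) implies ($3'$) by Proposition \ref{prop:discrete}. It remains to show that (5) implies (6). The components of a grouplike $O$-space are simple, so a homology isomorphism between grouplike $O$-spaces is an equivalence. Hence the natural map $\eta_X\colon X\to\Gamma X$ is an equivalence for grouplike $X$, and both $\eta_{\Gamma X}$ and $\Gamma\eta_X$ are equivalences for all $X$. By \cite[5.2.7.4]{HTT}, $\Gamma$ is the reflection onto grouplike $O$-spaces, so $\Gamma X=X^{\gp}$. The components of $(\NN^k)^{\gp}$ are then simple and acyclic, and so contractible.
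\end{proof}

\begin{remark}
Suppose that $O$ is connected and receives a map from $E_1$. By \cite{MS}, the space $\Omega BX$ has homology $H_*(X)[\pi_0X^{-1}]$. Theorem \ref{thm:main} therefore says that the action of $O$ extends naturally along $X\to\Omega BX$ if and only if $O$ is differential.
\end{remark}

\section{Applications}

\subsection{Examples}

\begin{example}
For $2\leq d<\infty$ the space $E_d(n)$ has Poincar\'e polynomial $\prod_{j<n}(1+jt^{d-1})$ over every field. Its Betti numbers are polynomials in $n$, so $E_d$ is differential by Theorem \ref{thm:growth}. The same holds for the framed little discs operad, whose spaces are $E_d(n)\times SO(d)^n$.
\end{example}

\begin{example}
Theorem \ref{thm:main} can also be used when the homology of the operad is unknown. Let $Q$ be an $\infty$-operad with $Q(0)$ and $Q(1)$ contractible and $Q(2)$ nonempty. The Boardman--Vogt tensor product $O=Q\otimes E_1$ is connected, by the Eckmann--Hilton argument. An $O$-space is a $Q$-algebra in $E_1$-spaces. Since $\Omega B$ preserves finite products, it lifts to $O$-spaces, and it satisfies (5) by \cite{MS}. It follows that $O$-rings satisfy \'etale rigidity, and that $H_*(Q\otimes E_1;\QQ)$ consists of differential operators.
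\end{example}

\begin{example}\label{ex:nonassoc}
There is a connected differential $\infty$-operad which receives no map from $E_1$. The localized sphere $S^5_{(5)}$ is a homotopy commutative and homotopy associative $H$-space \cite{Adams}, and hence so is its Postnikov section $X=\tau_{\leq40}S^5_{(5)}$. Let $O(n)$ be the component of the $n$-fold product in the space of pointed maps $X^n\to X$. These spaces form a connected operad acting on $X$.

The space $O(n)$ is simple, and the splitting of $\Sigma(X^n)$ gives
\[
\pi_qO(n)=\bigoplus_{j\geq1}\,[\Sigma^qX^{\wedge j},X]^{\oplus\binom nj},\qquad q\geq1.
\]
The groups $[\Sigma^qX^{\wedge j},X]$ are finitely generated $\ZZ_{(5)}$-modules, and they vanish for $j\geq8$. By the Serre spectral sequences of the Postnikov tower, each Betti number of $O(n)$ is bounded by a polynomial in $n$. So $O$ is differential.

A map $E_1\to O$ would make $X$ a loop space. Then $H^*(BX;\FF_5)$ would be polynomial on a class $x$ of degree $6$, at least through degree $30$. For degree reasons $P^1x=0$, so that $x^5=P^3x=\frac16(P^1)^3x=0$. This is a contradiction.
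\end{example}

\begin{example}\label{ex:DM}
Let $O(n)=\overline{\mathcal M}_{0,n+1}$ be the genus zero Deligne--Mumford operad, where $O(0)$ and $O(1)$ are points and composition with the constant forgets a marked point. It is connected. Let $\theta\in H_2(O(3))$ be the fundamental class, and let $\psi$ be the cotangent line bundle at the output marking.

We evaluate $c_1(\psi)$ on the terms of \eqref{eq:delta}. In the term with $S=\{1,\ldots,N\}$, the output lies on the varying four-pointed component of the curve, and $\psi$ has degree $1$. In every other term it lies on a constant component, and $\psi$ is trivial. So $\langle c_1(\psi),\delta^N\theta\rangle=1$. The bundle $\psi$ is equivariant for permutations of the inputs, and hence $(s_1-s_0)^N\theta\neq0$ for all $N$. Thus all six conditions of Theorem \ref{thm:main} fail. By \cite{Keel}, the second Betti number of $O(n)$ is $2^n-\binom{n+1}2-1$.

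The same argument, with $w_1$ in place of $c_1$, shows that the operad of real points $\overline{\mathcal M}_{0,n+1}(\mathbb R)$ is not differential. Its rational Betti numbers grow polynomially \cite{EHKR}. So being differential cannot be tested rationally.
\end{example}

\subsection{Finite coherence never suffices}

A \emph{cell structure} on an $\infty$-operad $Q$ presents it as the colimit of a sequence $Q_{-1}\to Q_0\to Q_1\to\cdots$. Here $Q_{-1}$ has only the identity operation, and $Q_j$ is obtained by freely attaching $j$-dimensional cells $\alpha$ to spaces $Q_{j-1}(n_\alpha)$. We call $n_\alpha$ the \emph{arity} of $\alpha$. Every $\infty$-operad has a cell structure.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We work in the derived $\infty$-category of $\QQ$. For an augmented $E_\infty$-algebra $A$ and any $\infty$-operad $Q$, let $\Lambda_Q(A)$ be the complex for which $\Map(\Lambda_Q(A),V)$ is the space of $Q$-algebra maps over $\QQ$ from $A$ to the trivial square-zero extension $\QQ\oplus V$. It exists by the adjoint functor theorem, and it is functorial in $A$ and in $Q$.

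Suppose that $Q$ has a cell structure. To make an algebra map $A\to A'$ compatible with a $j$-cell of arity $n$ is to fill a $j$-sphere in $\Map(A^{\otimes n},A')$, and the space of fillers, when nonempty, is a $(j+1)$-fold loop space of the latter. Consequently $\Lambda_Q(A)$ is the colimit of the $\Lambda_{Q_j}(A)$, where $\Lambda_{Q_{-1}}(A)=A$, and there are natural cofibre sequences
\begin{equation}\label{eq:cells}
\Lambda_{Q_{j-1}}(A)\longrightarrow\Lambda_{Q_j}(A)\longrightarrow\bigoplus_{j\text{-cells }\alpha}\Sigma^{j+1}A^{\otimes n_\alpha}.
\end{equation}

Let $X=\Delta^1/\partial\Delta^1$, and let $A^\bullet$ be the cosimplicial algebra of $\QQ$-valued functions on $X_\bullet$, augmented at the base point. Its totalization is $A=C^*(S^1;\QQ)$. We claim that if the cells of $Q$ have bounded dimension or bounded arity, then
\begin{equation}\label{eq:tot}
\Lambda_Q(A)\longrightarrow\Tot\,\Lambda_Q(A^\bullet)
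\end{equation}
is an equivalence.

The totalization of $(A^\bullet)^{\otimes n}$ is the normalized cochain complex of $X^n$. It is equivalent to $A^{\otimes n}$, and it is concentrated in cochain degrees at most $n$. Normalized cochains commute with direct sums, so the third term of \eqref{eq:cells} commutes with this totalization. If the dimensions are bounded, the claim follows by induction on $j$. Suppose instead that the arities are at most $d$, where $d\geq1$. For $n\leq d\leq m$ the map $A^{\otimes n}\to\Tot_m(A^\bullet)^{\otimes n}$ is an equivalence. The partial totalization $\Tot_m$ is a finite limit, so it commutes with all colimits of complexes. Hence $\Lambda_Q(A)\to\Tot_m\Lambda_Q(A^\bullet)$ is an equivalence for all $m\geq d$, and the claim follows again. By naturality, \eqref{eq:tot} is also an equivalence for every retract $O$ of $Q$.

Suppose that such an $O$ is differential. Each augmentation $A^p\to\QQ$ is the localization at an idempotent, by Corollary \ref{cor:idempotent}. Any map $A^p\to\QQ\oplus V$ over $\QQ$ sends this idempotent to a unit. So $\Lambda_O(A^p)\to\Lambda_O(\QQ)$ is an equivalence for all $p$, and by \eqref{eq:tot} so is $\Lambda_O(A)\to\Lambda_O(\QQ)$. Thus every map $A\to\QQ\oplus V$ over $\QQ$ factors through the augmentation of $A$. But $A$ is the free rational $E_\infty$-algebra on a class of degree $-1$, so it is equivalent to $\QQ\oplus\Sigma^{-1}\QQ$. This equivalence does not factor through $\QQ$.
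\end{proof}

In particular, for every connected $\infty$-operad with finitely many cells, the group completion of some $\NN^k$ has nontrivial higher homotopy groups.

\subsection{Structure sheaves and Morava $E$-theory}

Let $O$ be differential. Then every $O$-ring has a spectrum in the sense of algebraic geometry.

\begin{corollary}
For an $O$-ring $R$, the assignment $B\mapsto R_B$ is a sheaf of $O$-rings on the affine \'etale site of $\pi_0R$, with global sections $R$.
\end{corollary}
\begin{proof}
It is a functor by (4) of Theorem \ref{thm:main}, and it preserves finite products by Theorem \ref{thm:etale}. For a faithfully flat \'etale map, the spectral sequence for the totalization of the \v{C}ech complex collapses by flat descent for the modules $\pi_qR$.
\end{proof}

Finally, let $E$ be the Morava $E$-theory of the Honda formal group of height $h$ over $\FF_{p^h}$. Goerss, Hopkins and Miller showed that it has a unique $E_\infty$-structure \cite{GH}; see \cite{Ramzi} for the operads $E_d$. The uniqueness extends to differential operads.

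\begin{corollary}
Suppose that $O(0)$ is contractible. Then any $O$-ring $E'$ which is isomorphic to $E$ as a homotopy ring spectrum is equivalent to $E$ as an $O$-ring.
\end{corollary}
\begin{proof}
Consider the $O$-algebra $C=L_{K(h)}(E\otimes E')$ in $E$-modules. Its homotopy is the ring of continuous functions from the extended Morava stabilizer group to $E_*$, and the multiplication map induces evaluation at $1$ \cite{Hovey}. Let $S$ be the set of characteristic functions of open subgroups. By Theorem \ref{thm:etale}, $\pi_*L_SC$ is the ring of germs of functions at $1$. The sequence $p,u_1,\ldots,u_{h-1}$ generating the maximal ideal $\mathfrak m$ is regular on this ring, with quotient $E_*/\mathfrak m$. So the unit $E\to L_SC$ is a $K(h)$-equivalence. It is a map of $O$-algebras, because $O(0)$ is contractible.

We obtain a map of $O$-algebras $C\to L_{K(h)}L_SC\simeq E$. On homotopy groups it is $E_*$-linear, and it is evaluation at $1$ on locally constant functions. These are $\mathfrak m$-adically dense, so it is evaluation at $1$ on all functions. Hence the composite $E'\to C\to E$ is an equivalence.
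\end{proof}

\end{document}
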